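\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\epsilon}

\title{Optimal Storage--Distortion Trade-offs in Energy-Harvesting Multihop Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An energy-harvesting sensor network needs batteries and data buffers to absorb fluctuations in its sources, channels and energy supply. For a multihop network with correlated sources, Tapparello, Simeone and Rossi showed that storage $O(1/\eps)$ per node suffices to come within $\eps$ of the optimal distortion cost.

This paper determines how much storage is necessary. For every network and almost every distribution of its state, $O(1/\sqrt{\eps})$ suffices, and order $1/\eps$ is needed exactly when the optimal cost is not differentiable in that distribution. For every network with piecewise analytic rate and cost functions the exact order is found: it is $\Theta(1)$, $\Theta(\log(1/\eps))$ or $\Theta(\eps^{-\gamma})$, with a rational $\gamma\in(0,1]$ that is read from the dual function. For arbitrary continuous functions the two bounds differ by at most a logarithmic factor. The upper bounds are attained by one online policy, which is not given the statistics and never drops data. The lower bounds hold even for policies that know the future.
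\end{abstract}

\section{Introduction}
A sensor powered by its environment spends an irregular energy supply on two tasks, compression and transmission. Its battery and data buffer let it move energy and data to the slots in which they are most useful. Both are scarce in a small device. A designer therefore needs to know the least capacity $K(\eps)$ with which a network can come within $\eps$ of the performance of unlimited storage.

Tapparello, Simeone and Rossi~\cite{TSR} studied multihop networks with distributed source coding, in which the aim is to minimize a cost of the distortions at the sink. Their main theorem gives an online policy with optimality gap $O(1/V)$ and with batteries and buffers of size $O(V)$. Thus $K(\eps)=O(1/\eps)$. We show that this order is needed only for a null set of statistics, and we find the order that replaces it.

\subsection{Contributions}
Our bounds use a function $\kappa(s)$, defined in \eqref{eq:kappa}, which measures how much randomness is seen by the $s$-optimal Lagrange multipliers. Apart from trivial networks, in which bounded storage gives zero gap, we prove that for small $\eps$
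\begin{equation}\label{eq:intro}
c\Big(\kappa(\eps)+\log\frac1\eps\Big)\le K(\eps)\le C\int_\eps^1\big(1+\kappa(s)\big)\frac{ds}{s}.
\end{equation}
No smoothness, concavity of the link rates, or uniqueness of the multipliers is assumed. There are three main consequences.
\begin{itemize}
\item For every network and almost all statistics, storage $V$ gives gap $O(1/V^2)$. The gap $\Theta(1/V)$ is unavoidable exactly at the kinks of the optimal cost, viewed as a function of the statistics.
\item For piecewise analytic networks, which include those with Shannon rates and mean square error cost, the two sides of \eqref{eq:intro} have the same order for \emph{all} statistics. Knowledge of the statistics, or even of the future, then saves at most a constant factor in storage.
\item For every network, the proposed policy is within a factor $O(\log(1/\eps))$ of the optimal storage. We do not know whether this factor can be removed for arbitrary continuous rate and cost functions.
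\end{itemize}
The policy divides the storage into about $\log(1/\eps)$ virtual layers. Each layer has its own quadratic Lyapunov function, fitted to one level set of the dual function.

\subsection{Prior Work}
We begin with energy harvesting. The analysis in~\cite{TSR} builds on Huang and Neely~\cite{HN13}, who obtained storage $O(1/\eps)$ for general multihop networks. They also obtained $O(\log^2(1/\eps))$ under a polyhedral condition on the dual function, by a scheme that drops some packets. Huang~\cite{H15} shortened the convergence time under the same kind of condition by learning a multiplier from the empirical distribution, an idea that we also use. For one node with an analytic utility, Srivastava and Koksal~\cite{SK} obtained gap $O((\log K)^2/K^2)$ with a battery of size $K$.

For networks without batteries, Neely~\cite{N06,N07} obtained logarithmic delay for flow control, and square-root delay up to a logarithm for energy minimization. Huang and Neely~\cite{HN11} related backlog to the growth of the dual function around a unique optimum. With packet drops, they obtained $O(\log^2(1/\eps))$ in the locally polyhedral case and $O(\eps^{-1/2}\log^2(1/\eps))$ in the locally smooth case. Supittayapornpong and Neely~\cite{SN} reached buffers of size $O(\log(1/\eps))$ in the polyhedral case, again with drops. The link with the dual function, and the use of place-holder bits, come to us from this line of work. Non-quadratic Lyapunov functions appear in~\cite{N06,N07} and in mirror backpressure~\cite{KQ}, whose steady-state gap is $O(1/K)$.

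Finally, the square-root converse goes back to Berry and Gallager~\cite{BG}. For a single queue, the logarithmic, square-root and linear regimes of the mean backlog were studied by Vineeth and Mukherji~\cite{VM}, and Qu and Varma~\cite{QV} recently gave matching logarithmic and square-root bounds. These three regimes are therefore not new in themselves. To our knowledge, the two-sided bound \eqref{eq:intro} for general networks, the almost-everywhere bound, and the classification of Section~\ref{sec:perf} are new.

\subsection{Paper organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:lower} the lower bound. The policy is described in Section~\ref{sec:policy} and analyzed in Section~\ref{sec:perf}. Section~\ref{sec:side} adds side information, Section~\ref{sec:example} works out an example, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

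\section{System model}\label{sec:model}
We use the model of~\cite{TSR}. Nodes $\N=\{1,\dots,N\}$ send data to a sink $d$ over directed links. At the start of slot $t$ the controller observes the state $w(t)=(\mathbf S(t),\mathbf O(t),\mathbf H(t))$ of the channels, sources and harvests. These are three independent i.i.d.\ processes on finite sets. We write $\rho$ for the triple of their distributions, $\W$ for the set of states, and $\rho_w>0$ for the probability of $w$. Thus $\rho$ ranges over a product $\mathcal P$ of three open simplices. The word \emph{network} refers to all the data of the model except $\rho$.

\subsection{Transmission Model}
Node $n$ puts power $P_{n,m}\ge0$ on link $(n,m)$, with $P_n=\sum_mP_{n,m}\le P_{\max}$. The link carries a flow $\mu_{n,m}\in[0,\mathrm C_{n,m}(\mathbf P,\mathbf S)]$ chosen by the controller. The capacities $\mathrm C_{n,m}\ge0$ are continuous in $\mathbf P$. Properties 1 and 2 of~\cite{TSR} are not needed.

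\subsection{Data Acquisition, Compression and Distortion Model}
Node $n$ chooses a rate $R_n\in[0,R_{\max}]$ and a distortion $D_n\in[D_{\min},D_{\max}]$, where $D_{\min}>0$. For a given entropy function $\mathrm g$, these must satisfy
\begin{equation}\label{eq:rd}
\sum_{n\in\mathcal X}R_n\ge \mathrm g(\mathcal X,\mathbf O)-\log\Big((2\pi e)^{|\mathcal X|}\prod_{n\in\mathcal X}D_n\Big)\quad\text{for all nonempty }\mathcal X\subseteq\N.
\end{equation}
The cost of the slot is $f=\sum_nf_n(D_n)$, with each $f_n$ continuous and non-decreasing. We put $f_{\min}=\sum_nf_n(D_{\min})$ and $f_{\max}=\sum_nf_n(D_{\max})$.

\subsection{Energy Model}
Node $n$ stores an amount $\widetilde H_n\in[0,H_n]$ of its harvest and spends $P_n+\alpha_nR_n$, where $\alpha_n\ge0$.

\subsection{Queueing Dynamics}
The buffers $U_n$ and batteries $E_n$ start empty. With bandwidth ratio $b>0$, they evolve as
\begin{align}
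U_n(t+1)&=U_n(t)-\textstyle\sum_m\mu_{n,m}(t)+\sum_m\mu_{m,n}(t)+R_n(t)/b,\label{eq:U}\\
E_n(t+1)&=E_n(t)-P_n(t)-\alpha_nR_n(t)+\widetilde H_n(t),\label{eq:E}
\end{align}
subject to
\begin{equation}\label{eq:avail}
\textstyle\sum_m\mu_{n,m}(t)\le U_n(t),\qquad P_n(t)+\alpha_nR_n(t)\le E_n(t).
\end{equation}
The data recursion in~\cite{TSR} is an inequality in the offered rates; \eqref{eq:U} records the flows actually carried. We take $P_{\max},R_{\max}>0$ and make two standing assumptions.
\begin{itemize}
\item[A1)] The choice $R_n=0$, $D_n=D_{\max}$ for all $n$ satisfies \eqref{eq:rd} in every source state.
\item[A2)] Every node has $H_n>0$ in some state, and has a path to $d$ on which each link has positive capacity for some $(\mathbf P,\mathbf S)$.
\end{itemize}
A1 lets the network operate with empty batteries and is implicit in~\cite{TSR}. In the setting of~\cite{TSR}, A2 excludes only nodes that can never deliver data.

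\subsection{Optimization Problem}
The cost of a policy $\pi$ is\footnote{In~\cite{TSR} the upper limit is written node by node. The quantity bounded in the proof given there is the total used here.}
\[
F^\pi=\limsup_{T\to\infty}\frac1T\sum_{t<T}\Exp[f(t)].
\]
Let $F_0^*$ be its infimum over causal policies with unlimited storage and finite time-average expected backlog. The \emph{gap} of $\pi$ is $F^\pi-F_0^*$. A policy \emph{has storage $K$} if all $U_n(t)$ and $E_n(t)$ stay in $[0,K]$. We study
\[
K(\eps)=\inf\{K:\text{some causal policy with storage $K$ has gap at most }\eps\}.
\]
Positive constants $c,C$, and those in order notation, may depend on the network and on $\rho$, but not on $\eps$ or $K$. Norms are Euclidean unless marked otherwise.

\section{Lower bound}\label{sec:lower}
Put $M=2N$ and $X(t)=(\mathbf U(t),\mathbf E(t))\in\mathbb R^M$. An action changes $X$ by an increment $z$ and incurs a cost $f$. Let $\A_w\subset\mathbb R^{M+1}$ be the compact set of pairs $(z,f)$ available in state $w$ when \eqref{eq:avail} is ignored, and let $\bar\A_w$ be its convex hull. By A1, each $\A_w$ contains the \emph{idle} pair $(0,f_{\max})$. Let $G>0$ bound $|z|$ and the left sides of \eqref{eq:avail} for all actions. For a price vector $\lambda\in\mathbb R^M$ define
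\[
q_w(\lambda)=\min_{(z,f)\in\A_w}(f+\lambda\cdot z),\qquad q(\lambda)=\sum_w\rho_wq_w(\lambda).
\]
These functions are concave and $G$-Lipschitz. Put
\[
F^*=F^*(\rho)=\sup_\lambda q(\lambda),\qquad \Lambda_s=\{\lambda:q(\lambda)\ge F^*-s\},
\]
and let $\lambda^*$ denote a point of $\Lambda_0$.

\begin{lem}\label{lem:dual}
There is $\theta>0$, independent of $\rho$, such that
\begin{equation}\label{eq:coercive}
|\lambda|\le\frac{f_{\max}-f_{\min}+s}{\theta\min_w\rho_w}\qquad\text{for all }\lambda\in\Lambda_s.
\end{equation}
In particular $F^*$ is attained. Moreover, $F_0^*\ge F^*$.
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:dual}.\end{IEEEproof}

Theorem~\ref{thm:upper} gives the reverse inequality, without using the rest of this section, so $F_0^*=F^*$. For $0<\eps\le s$ define
\begin{equation}\label{eq:kappa}
\kappa(s,\eps)=\sup_{\lambda\in\Lambda_s,\ \lambda'\in\Lambda_\eps,\ \lambda\ne\lambda'}
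\frac{\Var\big[q_w(\lambda)-q_w(\lambda')\big]}{s\,|\lambda-\lambda'|},\qquad \kappa(s)=\kappa(s,s),
\end{equation}
where the variance is over $w$. Note that $s\kappa(s)$ is non-decreasing and that
\begin{equation}\label{eq:diam}
\kappa(s)\le G^2\diam(\Lambda_s)/s.
\end{equation}
We call the network \emph{trivial} if the functions $q_w$ have a common maximizer. This property does not depend on $\rho$.

\begin{thm}\label{thm:lower}
Let a policy have storage $K$ and gap at most $\eps$. It may depend on $\rho$ and on all future states.
\begin{enumerate}
\item With absolute constants $c_0,C_0>0$, for every $s\ge\eps$,
\[
K\ge \frac{c_0}{\sqrt M}\big(\kappa(s,\eps)-C_0G\big)\log\frac{2s}{\eps}.
\]
\item If the network is not trivial, then $K\ge c\log(1/\eps)-C$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:lower}.\end{IEEEproof}

\section{Proposed Policy}\label{sec:policy}
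We first construct a Lyapunov function for given $\rho$ and $\eps\le1/2$. Put
\[
\bar s=f_{\max}-f_{\min}+G|\lambda^*|+G^2/2,\qquad s_j=2^j\eps,
\]
and let $J\ge0$ be the least index with $s_J\ge\bar s$. Each set $B_j=\Lambda_{s_j}-\Lambda_{s_j}$ is a symmetric convex body. By John's theorem~\cite{Gruber} there is a symmetric positive definite matrix $A_j$ with
\begin{equation}\label{eq:john}
A_j\mathbb B\subseteq B_j\subseteq\sqrt M A_j\mathbb B,
\end{equation}
where $\mathbb B$ is the unit ball. Define
\[
\eta_j=M\big(\kappa(s_j)+9G\big),\qquad r_j=5\sqrt M\eta_j,\qquad
r^*(\rho,\eps)=\sum_{j=0}^Jr_j+\diam(\Lambda_{s_J})+1.
\]
Given $r\ge r^*(\rho,\eps)$, put $r_\top=r-\sum_jr_j$. For $|x|\le r$ let
\begin{equation}\label{eq:h}
h(x)=\lambda^*\cdot x+\min\Big\{\sum_{j=0}^J\frac{x_j^{\mathsf T}A_jx_j}{2\eta_j}+\frac{|y|^2}2:\ \sum_{j=0}^Jx_j+y=x,\ |x_j|\le r_j,\ |y|\le r_\top\Big\}.
\end{equation}
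We call $x_0,\dots,x_J$ the layers and $y$ the top layer. Layer $j$ can absorb the fluctuations of one slot at a cost $s_j$. For $j\ge1$ we charge them to this layer only when layer $j-1$ is nearly full. The price is then so far from $\lambda^*$ that a restoring drift repays $s_j$. Only layer $0$ contributes to the gap.

\begin{lem}\label{lem:drift}
Let $\Phi_w(x)=\min\{f+h(x+z):(z,f)\in\bar\A_w,\ |x+z|\le r\}$. For all $|x|\le r$,
\[
\sum_w\rho_w\Phi_w(x)\le h(x)+F^*+\eps .
\]
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:drift}.\end{IEEEproof}

The minimizer in $\Phi_w$ may be a mixture of actions. To execute mixtures with bounded cumulative error we use the known identity~\cite{Schneider}
\begin{equation}\label{eq:round}
(M+2)\bar\A_w=\A_w+(M+1)\bar\A_w .
\end{equation}
Indeed, by Carath\'eodory's theorem a point on the left is a nonnegative combination of $M+2$ points of $\A_w$ with total weight $M+2$, and one of the weights is at least $1$.

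{\it Algorithm:} The inputs are the network and a capacity $K\ge2r_0'$, where $r_0'=(|\W|(M+1)+1)G$. Put $r=K/2-r_0'$.
\begin{itemize}
\item {\it Initialization:} Do nothing but harvest until every battery holds exactly $K/2$. Set $x=0$ and $Y_w=(M+1)(0,f_{\max})$ for all $w$. Number the subsequent slots $t=1,2,\dots$
\item {\it Estimation:} At $t=2^k$, let $\hat\rho$ consist of the three empirical distributions, with one added to each count. Take the least $\hat\eps\in\{2^{-1},\dots,2^{-k}\}$ with $r^*(\hat\rho,\hat\eps)\le r$. Use the function $h$ built from $(\hat\rho,\hat\eps,r)$ during the epoch $2^k\le t<2^{k+1}$. If there is no such $\hat\eps$, plan the idle pair throughout the epoch.
\item {\it Planning:} In state $w$, choose a pair $(z,f)$ attaining $\Phi_w(x)$, and replace $x$ by $x+z$.
\item {\it Rounding:} By \eqref{eq:round}, write $Y_w+(z,f)=(z',f')+Y'$ with $(z',f')\in\A_w$ and $Y'\in(M+1)\bar\A_w$. Replace $Y_w$ by $Y'$.
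\item {\it Queues Update:} Execute an action that realizes $(z',f')$. A node holding less data than its scheduled outflow scales its outgoing flows down to what it holds.
\end{itemize}

\begin{rem}\label{rem:trivial}
In a trivial network with common maximizer $\lambda^*$, the minimax theorem gives $(0,q_w(\lambda^*))\in\bar\A_w$ for each $w$. Planning these pairs keeps $x=0$ and costs $F^*$. By the first part of Appendix~\ref{app:upper}, storage $2r_0'$ then gives zero gap.
\end{rem}

\section{Performance Analysis}\label{sec:perf}
Define
\[
I(\eps)=\int_\eps^1\big(1+\kappa(s)\big)\frac{ds}s .
\]

\begin{thm}\label{thm:upper}
Under the proposed policy:
\begin{enumerate}
\item On every sample path, all buffers and batteries stay in $[0,K]$, the constraints \eqref{eq:avail} hold, and no data are dropped.
\item There is a constant $C$ such that $F^\pi\le F^*+\eps$ for every $\eps\in(0,1/2]$ with $K\ge C\,I(\eps)$.
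\end{enumerate}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:upper}.\end{IEEEproof}

In the next two theorems, every upper bound on $K(\eps)$ is attained by the proposed policy, and every lower bound also holds for non-causal policies. Derivatives of the convex function $F^*(\rho)$ are taken within $\mathcal P$.

\begin{thm}\label{thm:general}
For every nontrivial network, every $\rho$ and all small $\eps$,
\begin{equation}\label{eq:sandwich}
c\sup_{\eps\le s\le1}\big(1+\kappa(s,\eps)\big)\log\frac{2s}\eps\le K(\eps)\le C\,I(\eps)\le C'K(\eps)\log\frac1\eps .
\end{equation}
Moreover:
\begin{enumerate}
\item $K(\eps)=O(\eps^{-1/2})$ for Lebesgue-almost every $\rho\in\mathcal P$.
\item $K(\eps)=\Theta(1/\eps)$ if $F^*$ is not differentiable at $\rho$, and $K(\eps)=o(1/\eps)$ if it is.
\item $K(\eps)=\Theta(\log(1/\eps))$ if $F^*$ is affine near $\rho$.
\item $K(\eps)=\Theta(\eps^{-1/2})$ if $\nabla^2F^*(\rho)\ne0$ and, near $\rho$, $F^*$ is $C^2$ and $\lambda^*$ can be chosen as a Lipschitz function of the statistics.
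\end{enumerate}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:general}.\end{IEEEproof}

Call a network \emph{piecewise analytic} if the graphs of all $f_n$ and $\mathrm C_{n,m}(\cdot,\mathbf S)$ are subanalytic. This covers finite sums, products, maxima and minima of functions that are analytic near their compact domains. Examples are $f_n(D)=D$ and the Shannon rates with interference treated as noise that are used in~\cite{TSR}.

\begin{thm}\label{thm:analytic}
Let the network be nontrivial and piecewise analytic. For every $\rho$ there is a rational $\gamma\in[0,1]$ with $1+\kappa(s)=\Theta(s^{-\gamma})$ as $s\to0$, and
\[
K(\eps)=\begin{cases}\Theta(\eps^{-\gamma})&\text{if }\gamma>0,\\ \Theta(\log(1/\eps))&\text{if }\gamma=0.\end{cases}
\]
For almost every $\rho$, we have $\gamma=1/2$ if $\nabla^2F^*(\rho)\ne0$ and $\gamma=0$ otherwise.
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:analytic}.\end{IEEEproof}

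\begin{rem}
The locally polyhedral and locally smooth conditions of~\cite{HN11} say that $F^*-q(\lambda)$ is at least $c|\lambda-\lambda^*|$, respectively $c|\lambda-\lambda^*|^2$, near $\lambda^*$. By \eqref{eq:diam}, they give $K(\eps)=O(\log(1/\eps))$ and $K(\eps)=O(\eps^{-1/2})$. This removes one and two logarithms from the corresponding orders in~\cite{HN13,HN11}, as well as the packet drops.
\end{rem}

\begin{rem}
The gain over~\cite{TSR} concerns long-run performance, and our constants depend on $\rho$. The policy is centralized and needs more computation than that of~\cite{TSR}. We make no claim about its convergence time.
\end{rem}

\section{Extension with side information at the sink}\label{sec:side}
In the extended model of~\cite{TSR}, node $d$ has its own buffer and battery and forwards its data to a collector. It may also spend energy $\alpha_dR_d$, with $R_d\in[0,R_{\max}]$, on side information. This changes the entropy in \eqref{eq:rd} to $\mathrm g(\mathcal X,\mathbf O,R_d)$.

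Suppose that $\mathrm g$ is continuous in $R_d$, that A1 holds with $R_d=0$, and that A2 holds for $\N\cup\{d\}$ with the collector as sink. Then all our results hold with $M=2N+2$. For Theorem~\ref{thm:analytic}, $\mathrm g$ must also be subanalytic in $R_d$. To see this, note that the sets $\A_w$ remain compact, contain the idle pair, and split into channel, source and harvest parts. The only other use of the network structure is in Appendix~\ref{app:dual}. That argument also covers the buffer of $d$, because $d$ lies on a path from a sensor to the collector.

\section{An Example}\label{sec:example}
One sensor already exhibits all the nontrivial regimes. Take one link with $\mathrm C(P)=P$, and $\alpha=b=P_{\max}=R_{\max}=1$. Let \eqref{eq:rd} read $R\ge-\ln D$ with $D\in[e^{-1},1]$, and let $f_1(D)=(D-e^{-1})^\beta$ with $\beta\ge1$. The harvest is $4$ with probability $p$ and $0$ otherwise. We claim that
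\[
K(\eps)=\begin{cases}\Theta(\eps^{-1/2})&\text{if }0<p<1/2,\\ \Theta(\eps^{-1/\beta})&\text{if }p=1/2,\\ \Theta(\log(1/\eps))&\text{if }1/2<p<1.\end{cases}
\]
In particular, part 1) of Theorem~\ref{thm:general} cannot be improved, and every exponent in $(0,1]$ occurs.

Put $\varphi(R)=(e^{-R}-e^{-1})^\beta$, a convex decreasing function on $[0,1]$. A unit of rate consumes two units of energy, so $F^*(p)=\varphi(\min\{2p,1\})$. This is not affine in $p$, so the network is nontrivial. For $\chi\ge0$,
\[
q_w(\chi,-\chi)=\min_{0\le R\le1}\big[\varphi(R)+2\chi R\big]-\chi H .
\]
If $p<1/2$, the price with $\chi=-\varphi'(2p)/2$ is optimal and $\varphi''(2p)>0$, so part 4) of Theorem~\ref{thm:general} applies. If $p>1/2$, part 3) applies.

Let $p=1/2$. The second differences of $F^*$ with step $t$ are $O(t^\beta)$, so \eqref{eq:modulus} with $t=s^{1/\beta}$ gives $\kappa(s)=O(s^{-1/\beta})$. Conversely, $0\in\Lambda_0$. Take $2\chi=e^{-\beta}t^{\beta-1}$. Since $\varphi(1-u)\ge(u/e)^\beta$,
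\[
F^*-q(\chi,-\chi)=\max_{0\le u\le1}\big[2\chi u-\varphi(1-u)\big]\le t^\beta .
\]
The variance in \eqref{eq:kappa} for the prices $(\chi,-\chi)$ and $0$ is $4\chi^2$. Hence $\kappa(t^\beta)\ge\sqrt2e^{-\beta}/t$, and \eqref{eq:sandwich} proves the claim.

\section{Conclusions}\label{sec:concl}
The storage that an energy-harvesting network needs is governed by the randomness seen by its nearly optimal prices. This gives the exact order for piecewise analytic networks, and it improves the $(V,1/V)$ trade-off to $(V,1/V^2)$ for every network and almost all statistics. Two questions remain open: the exact order when $\kappa$ does not follow a power law, and whether a distributed policy can attain the same bounds.

\appendices
\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}
Suppose that $u=(u^U,u^E)$ satisfies $u\cdot z\ge0$ for all actions in all states. Harvesting alone gives $u_n^E\ge0$, and spending power with zero flow gives $u_n^E\le0$. Hence $u^E=0$. Compressing alone then gives $u_n^U\ge0$. A link $(n,m)$ of positive capacity gives $u_n^U\le u_m^U$, where the value at the sink is $0$. By A2, $u=0$.

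By compactness, there is thus $\theta>0$ such that every $\lambda$ admits a state and an action with $\lambda\cdot z\le-\theta|\lambda|$. Using the idle pair in the other states, we get $q(\lambda)\le f_{\max}-\theta|\lambda|\min_w\rho_w$. Since $F^*\ge q(0)\ge f_{\min}$, this proves \eqref{eq:coercive}.

Replacing a positive energy price by zero does not decrease $q$. The minimized harvest term is zero in both cases, and the consumption term can only increase. We may therefore choose $\lambda^*$ with nonpositive energy prices. Summing $f(t)\ge q_{w(t)}(\lambda^*)-\lambda^*\cdot z(t)$ gives
\[
\frac1T\sum_{t<T}\Exp[f(t)]\ge F^*-\frac{|\lambda^*|}T\sum_n\Exp[U_n(T)].
\]
If the time-average expected backlog is finite, the last term tends to zero along a subsequence. Hence $F^\pi\ge F^*$.

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Fix $\lambda\ne\lambda'$ with $\lambda'\in\Lambda_\eps$. Put $v=\lambda-\lambda'$ and $\xi_t=q_{w(t)}(\lambda)-q_{w(t)}(\lambda')$. The $\xi_t$ are i.i.d., and $|\xi_t|\le G|v|$. Define
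\[
e_t(\lambda)=f(t)+\lambda\cdot z(t)-q_{w(t)}(\lambda)\ge0 .
\]
Because $X$ is bounded, the upper time average of $\Exp[e_t(\lambda')]$ is $F^\pi-q(\lambda')\le2\eps$. Also $e_t(\lambda')\ge e_t(\lambda')-e_t(\lambda)=\xi_t-v\cdot z(t)$. The increments in any window of slots sum to a vector of norm at most $\sqrt MK$. Cutting time into windows of any length $T$, we obtain
\begin{equation}\label{eq:window}
2\eps\ge\frac1T\,\Exp\Big[\Big(\sum_{t<T}\xi_t-\sqrt MK|v|\Big)_+\Big].
\end{equation}
Causality has not been used.

1) Let $\lambda\in\Lambda_s$, so that $\Exp[\xi_t]\ge-s$. Put $\sigma^2=\Var[\xi_t]$, $s'=2^{14}s$ and $k=\sigma^2/(s'|v|)$. With $C_0=2^{20}$, pairs with $k<64G$ impose no constraint, so assume $k\ge64G$. Since $\sigma\le G|v|$, we have $\sigma/s'\ge k/G\ge64$. Therefore
\[
T_0=\Big\lfloor\frac{\sigma^2}{256s'^2}\Big\rfloor\ge\frac{\sigma^2}{512s'^2},\qquad T_0\sigma^2\ge\frac{k^2|v|^2}{512}\ge8G^2|v|^2 .
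\]
Let $Z=\sum_{t<T_0}(\xi_t-\Exp[\xi_t])$. Then
\[
\Exp[Z^2]=T_0\sigma^2,\qquad \Exp[Z^4]\le3T_0^2\sigma^4+4G^2|v|^2T_0\sigma^2\le4T_0^2\sigma^4 .
\]
H\"older's inequality gives $\Exp|Z|\ge\sigma\sqrt{T_0}/2$, and hence $\Exp[Z_+]\ge\sigma\sqrt{T_0}/4$. By the Paley--Zygmund inequality, $Z\ge\sigma\sqrt{T_0}/8\ge2T_0s'$ with probability at least $1/64$. On this event $\sum_{t<T_0}\xi_t\ge T_0s'$.

Take $m=1+\lfloor1024\sqrt MK/k\rfloor$ and $T=mT_0$, so that $Ts'\ge2\sqrt MK|v|$. By independence of the $m$ blocks, \eqref{eq:window} gives $2\eps\ge64^{-m}s'/2$. Thus $m\ge2+\log_{64}(s/\eps)$, and
\[
K\ge\frac{k}{1024\sqrt M}\log_{64}\frac{64s}\eps .
\]
Taking the supremum over $\lambda$ and $\lambda'$ proves 1).

2) Take $\lambda'=\lambda^*$. In a nontrivial network there are $w$ and $\lambda$ with $\delta=q_w(\lambda)-q_w(\lambda^*)>0$, and $\rho_w<1$. Put $T=1+\lfloor2\sqrt MK|v|/\delta\rfloor$. The event that all $T$ states equal $w$ gives $2\eps\ge\rho_w^T\delta/2$ in \eqref{eq:window}. Taking logarithms proves 2).

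\section{Proof of Lemma~\ref{lem:drift}}\label{app:drift}
A \emph{plan} $a$ selects a pair $(z_w,f_w)\in\bar\A_w$ for each $w$. Put $\ell_a(\lambda)=\Exp[f_w+\lambda\cdot z_w]$, so that $q=\min_a\ell_a$. We use the minimax theorem~\cite{Sion} for a continuous bi-affine function on a product of two convex sets, one of which is compact.

\begin{lem}\label{lem:plans}
Let $s>0$.
\begin{enumerate}
\item There is a plan $a^*$ with $\ell_{a^*}\equiv F^*$.
\item If $\lambda\notin2\Lambda_s-\Lambda_s$, there is a plan with $\ell_a(\lambda)\le F^*-s$ and with $\ell_a\le F^*+s$ on $\Lambda_s$.
\item If $\ell_a\le F^*+s$ on $\Lambda_s$, then for all $v\in\Lambda_s-\Lambda_s$,
\[
\Exp[(v\cdot z_w)^2]\le2s|v|\big(\kappa(s)+9G\big).
\]
\end{enumerate}
\end{lem}
\begin{IEEEproof}
1) By minimax, some plan has $\sup_\lambda\ell_a(\lambda)=F^*$. An affine function that is bounded above is constant.

2) For every $\lambda'\in\Lambda_s$, the point $(\lambda+\lambda')/2$ is outside $\Lambda_s$. By minimax there is a plan $a'$ with
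\[
\ell_{a'}(\lambda)+\ell_{a'}(\lambda')\le2F^*-2s\qquad\text{for all }\lambda'\in\Lambda_s .
\]
Put $m=\max_{\Lambda_s}\ell_{a'}-F^*$. Then $m\ge0$ because $\lambda^*\in\Lambda_s$, and $\ell_{a'}(\lambda)\le F^*-2s-m$. The mixture of $a'$ and $a^*$ that gives weight $s/(2s+m)$ to $a'$ has both properties.

3) Write $v=\lambda-\lambda'$ with $\lambda,\lambda'\in\Lambda_s$. Put $\xi=q_w(\lambda)-q_w(\lambda')$ and $\zeta=v\cdot z_w-\xi$. The variable $f_w+\lambda\cdot z_w-q_w(\lambda)$ is nonnegative with mean at most $2s$, and so is its counterpart at $\lambda'$. Their difference is $\zeta$. Hence $\Exp|\zeta|\le4s$. Since $|\zeta|\le2G|v|$, we get $\Exp[\zeta^2]\le8Gs|v|$. Also $|\Exp[\xi]|\le\min\{s,G|v|\}$, so $\Exp[\xi^2]\le s|v|(\kappa(s)+G)$. Now use $(\xi+\zeta)^2\le2\xi^2+2\zeta^2$.
\end{IEEEproof}

Let $v_1,\dots,v_M$ be orthogonal semi-axes of the ellipsoid $A_j\mathbb B$. They belong to $B_j$, and $z^{\mathsf T}A_jz=\sum_i(v_i\cdot z)^2/|v_i|$. Therefore every plan with $\ell_a\le F^*+s_j$ on $\Lambda_{s_j}$ satisfies
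\begin{equation}\label{eq:quad}
\Exp\big[z_w^{\mathsf T}A_jz_w\big]/(2\eta_j)\le s_j .
\end{equation}
By concavity, $(\lambda+\lambda^*)/2\in\Lambda_s$ whenever $\lambda\in\Lambda_{2s}$. Hence $B_j\subseteq2B_{j-1}$.

Fix $x$ and a minimizer $(x_0,\dots,x_J,y)$ in \eqref{eq:h}. Call layer $i$ \emph{full} if $|x_i|>r_i-G$. In that case $|x_i|>4\sqrt M\eta_i$.

Suppose that layer $i$ is full and that another layer, possibly the top one, is in the interior of its ball. Let $u$ be the gradient of the quadratic term of that other layer. Optimality under small transfers between the two layers gives $u=A_ix_i/\eta_i+\tau x_i$ for some $\tau\ge0$. Thus
\[
|A_i^{-1}u|=\big|(\eta_i^{-1}\mathrm{Id}+\tau A_i^{-1})x_i\big|\ge|x_i|/\eta_i>4\sqrt M ,
\]
and \eqref{eq:john} yields
\begin{equation}\label{eq:far}
u\notin4B_i .
\end{equation}

{\it Case 1: one of the layers $0,\dots,J$ is not full.} Let $j$ be the first such layer, and put $u=A_jx_j/\eta_j$. Any increment fits in layer $j$. Placing it there shows that, for every plan $a$,
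\[
\Exp[\Phi_w(x)]-h(x)\le\ell_a(\lambda^*+u)+\Exp\big[z_w^{\mathsf T}A_jz_w\big]/(2\eta_j).
\]
If $j=0$, take $a=a^*$. By \eqref{eq:quad}, the right side is at most $F^*+\eps$.

If $j\ge1$, then \eqref{eq:far} with $i=j-1$ gives $u\notin2B_j$. Since $2\Lambda_{s_j}-\Lambda_{s_j}\subseteq\lambda^*+2B_j$, part 2) of Lemma~\ref{lem:plans} applies to $\lambda^*+u$ with $s=s_j$. For that plan the right side is at most $(F^*-s_j)+s_j=F^*$.

{\it Case 2: all the layers $0,\dots,J$ are full.} We have $\lambda^*+y\notin\Lambda_{s_J}$. If $|y|<r_\top$, this follows from \eqref{eq:far} with $u=y$ and $i=J$. If $|y|=r_\top$, it follows from $r_\top>\diam(\Lambda_{s_J})$.

In state $w$, let $(z,f)$ attain $q_w(\lambda^*+y)$. If $|y+z|\le r_\top$, placing $z$ in the top layer gives
\[
\Phi_w(x)-h(x)\le q_w(\lambda^*+y)+G^2/2 .
\]
Otherwise $|y+z|>|y|$, so $y\cdot z>-G^2/2$ and $q_w(\lambda^*+y)\ge f_{\min}-G|\lambda^*|-G^2/2$. The idle pair then gives
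\[
\Phi_w(x)-h(x)\le f_{\max}\le q_w(\lambda^*+y)+\bar s .
\]
Averaging over $w$, we get $\Exp[\Phi_w(x)]-h(x)\le F^*-s_J+\bar s\le F^*$. This completes the proof.

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
1) By A2 the initialization has finite expected length, and it respects all constraints. Afterwards, the sum of the planned pairs minus the sum of the rounded pairs equals $\sum_w(Y_w(t)-Y_w(1))$. The cost part of this difference is bounded. Its increment part has norm at most $|\W|(M+1)G$.

Define the nominal levels
\[
(\widetilde{\mathbf U}(t),\widetilde{\mathbf E}(t))=\frac K2\mathbf 1+\sum_{\tau<t}z'(\tau).
\]
Since $|x|\le r$, all their coordinates lie in $[G,K-G]$. The batteries equal $\widetilde{\mathbf E}(t)$, so the energy constraint holds.

We show by induction that $U_n(t)\le\widetilde U_n(t)$. Let $\mu^{\rm out}\le G$ and $\mu^{\rm in}$ be the scheduled flows at node $n$. The actual inflow is at most $\mu^{\rm in}$, so
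\[
U_n(t+1)\le(U_n(t)-\mu^{\rm out})_++\mu^{\rm in}+R_n/b\le\widetilde U_n(t)-\mu^{\rm out}+\mu^{\rm in}+R_n/b=\widetilde U_n(t+1).
\]
This proves 1). It also shows that the actual and planned long-run costs are equal.

2) Let $\eps'$ be the power of two in $(\eps/2,\eps]$. Hats denote quantities computed from $\hat\rho$. Suppose that $\sum_w|\hat\rho_w-\rho_w|\le\delta$, with $\delta$ small enough that $\rho_w/2\le\hat\rho_w\le2\rho_w$ for all $w$.

By \eqref{eq:coercive}, the number $s_J$ and all the level sets used in the construction are bounded, uniformly in $\hat\rho$ and in the tolerance. On a fixed ball containing these sets and $\Lambda_0$ we have $|\hat q-q|\le C\delta$. Hence $|\hat F^*-F^*|\le C\delta$. If $\delta$ is also small compared with $\eps'$, then $\hat\Lambda_s\subseteq\Lambda_{2s}$ for $\eps'\le s\le s_J$. Variances under $\hat\rho$ are at most twice those under $\rho$, so $\hat\kappa(s)\le4\kappa(2s)$ in this range.

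Since $s\kappa(s)$ is non-decreasing, $\kappa(2s_j)\le2\kappa(s)$ for $s\in[2s_j,4s_j]$. With $s_j=2^j\eps'$ we obtain
\[
r^*(\hat\rho,\eps')\le C+C\int_{2\eps'}^{4s_J}\big(1+\kappa(s)\big)\frac{ds}s\le C_1I(\eps),
\]
where $C_1$ does not depend on $\eps$. As $I(\eps)\ge\ln2$, the condition $K\ge CI(\eps)$ with $C$ large enough gives $r\ge C_1I(\eps)$. In every sufficiently late epoch with such a $\hat\rho$, the policy therefore chooses $\hat\eps\le\eps$.

In these epochs $|h|\le h_0$ on the ball of radius $r$, with $h_0$ independent of the epoch and of $\delta$. This follows from \eqref{eq:h}, because $\hat\lambda^*$ and the $\|A_j\|$ are bounded and $\sum_jr_j^2/\eta_j\le5\sqrt Mr$. The functions $\Phi_w$ are then bounded too. Applying Lemma~\ref{lem:drift} to $\hat\rho$ gives
\[
\sum_w\rho_w\Phi_w(x)\le h(x)+F^*+\eps+C_2\delta ,
\]
where $C_2$ may depend on $K$ but not on $\delta$ or the epoch.

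The planned cost satisfies $f(t)+h(x(t+1))=\Phi_{w(t)}(x(t))$. By telescoping, the conditional expected planned cost of the first $m$ slots of such an epoch is at most
\[
m(F^*+\eps+C_2\delta)+2h_0 .
\]
By the law of large numbers, the probability that $\hat\rho$ is not within $\delta$ of $\rho$ tends to zero with the epoch index. Costs are bounded, and only $O(\log T)$ epochs start before time $T$. Hence $F^\pi\le F^*+\eps+C_2\delta$. Letting $\delta\to0$ proves 2).

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}
The first inequality in \eqref{eq:sandwich} follows from part 1) of Theorem~\ref{thm:lower} when $\kappa(s,\eps)\ge2C_0G$, and from part 2) otherwise. The second is Theorem~\ref{thm:upper}. For the third, the first inequality gives $1+\kappa(s)\le CK(s)\le CK(\eps)$ whenever $\eps\le s\le\eps_0$, for a fixed small $\eps_0$. On $[\eps_0,1]$ the function $\kappa$ is bounded. Now integrate.

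The choices of $(\mathbf P,\mu)$, of $(\mathbf R,\mathbf D)$ and of $\widetilde{\mathbf H}$ are separate in $\A_w$. Hence $q_w$ is a sum of three terms, indexed by the channel, source and harvest states. List the values of these terms in one vector, and let $Q(\lambda)$ be its orthogonal projection onto the tangent space $\mathcal T$ of $\mathcal P$.

For $\delta\in\mathcal T$, the dual function under $\rho+\delta$ is $q(\lambda)+\delta\cdot Q(\lambda)$. In particular $F^*$ is convex on $\mathcal P$. By independence of the three components, the standard deviation $\sigma$ of $q_w(\lambda)-q_w(\lambda')$ satisfies
\begin{equation}\label{eq:sigma}
c\,|Q(\lambda)-Q(\lambda')|\le\sigma\le C\,|Q(\lambda)-Q(\lambda')| .
\end{equation}

For small $t>0$ put
\[
\Delta(t)=\max_{\delta\in\mathcal T,\ |\delta|=t}\big[F^*(\rho+\delta)+F^*(\rho-\delta)-2F^*(\rho)\big].
\]
For $\lambda,\lambda'\in\Lambda_s$ we have
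\[
F^*(\rho+\delta)\ge F^*(\rho)-s+\delta\cdot Q(\lambda),\qquad F^*(\rho-\delta)\ge F^*(\rho)-s-\delta\cdot Q(\lambda').
\]
Adding these gives $t|Q(\lambda)-Q(\lambda')|\le\Delta(t)+2s$. Since $\sigma\le G|\lambda-\lambda'|$, it follows from \eqref{eq:sigma} that
\begin{equation}\label{eq:modulus}
\kappa(s)\le C\,\frac{\Delta(t)+s}{ts}\qquad\text{for all small }t>0 .
\end{equation}

1) By Alexandrov's theorem~\cite{Gruber}, a convex function has a second-order Taylor expansion at almost every point. At such a point $\Delta(t)=O(t^2)$. Taking $t=\sqrt s$ gives $\kappa(s)=O(s^{-1/2})$, and so $I(\eps)=O(\eps^{-1/2})$.

2) Fixing $t$ in \eqref{eq:modulus} shows that $\kappa(s)=O(1/s)$ always. If $F^*$ is differentiable at $\rho$, then $\Delta(t)=o(t)$. Taking $t=\sqrt s$ gives $\kappa(s)=o(1/s)$ and $I(\eps)=o(1/\eps)$.

Near $\rho$, the maximum defining $F^*$ can be restricted to a fixed ball by \eqref{eq:coercive}. Danskin's theorem therefore identifies the subdifferential of $F^*$ at $\rho$ with the convex hull of $Q(\Lambda_0)$. If $F^*$ is not differentiable, two points of $\Lambda_0$ have different values of $Q$. Then \eqref{eq:sigma} gives $\kappa(s)\ge c/s$.

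3) Here $\Delta(t)=0$ for a fixed small $t$, so $\kappa$ is bounded and \eqref{eq:sandwich} applies.

4) The upper bound is proved as in 1). Choose $\delta\in\mathcal T$ with $\nabla^2F^*(\rho)\delta\ne0$, and let $\lambda_t$ be the selected optimal price at $\rho+t\delta$. Then $Q(\lambda_t)=\nabla F^*(\rho+t\delta)$. For small $t>0$ we have $|Q(\lambda_t)-Q(\lambda_0)|\ge ct$ and $|\lambda_t-\lambda_0|\le Ct$. Also
\[
F^*(\rho)-q(\lambda_t)=F^*(\rho)-F^*(\rho+t\delta)+t\delta\cdot\nabla F^*(\rho+t\delta)\le Ct^2 .
\]
By \eqref{eq:sigma}, $\kappa(Ct^2)\ge c/t$, and \eqref{eq:sandwich} gives the lower bound.

\section{Proof of Theorem~\ref{thm:analytic}}\label{app:analytic}
Compact subanalytic sets are definable in the o-minimal structure $\mathbb R_{\rm an}$. Definability is preserved by arithmetic operations, suprema and quantifiers. We use three standard properties of this structure~\cite{vdDM}.
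\begin{enumerate}
\item[a)] A positive definable function of $s>0$ is asymptotic, as $s\to0$, to a constant times a rational power of $s$.
\item[b)] A definable family of nonempty sets has a definable selection.
\item[c)] A definable map on an open set is $C^2$ outside a closed null set, and the boundary of a definable set is null.
\end{enumerate}
The logarithm is analytic near $[D_{\min},D_{\max}]$. Hence the sets $\A_w$ are definable, and so are $q_w$, $F^*(\rho)$, $\Lambda_s$ and $\kappa$. By a), $1+\kappa(s)=\Theta(s^{-\gamma})$ for a rational $\gamma$. Since $1\le1+\kappa(s)=O(1/s)$, we have $0\le\gamma\le1$.

If $\gamma>0$, both $\kappa(\eps)$ and $I(\eps)$ have order $\eps^{-\gamma}$. If $\gamma=0$, then $I(\eps)$ has order $\log(1/\eps)$. Taking $s=\eps$ and $s=1$, respectively, on the left of \eqref{eq:sandwich} gives the stated orders.

By b) and c), almost every $\rho$ has a neighborhood on which $F^*$ and a selection $\lambda^*(\cdot)$ are $C^2$. Discard also the null boundary of the set on which $\nabla^2F^*=0$. At each remaining point, either $\nabla^2F^*(\rho)\ne0$ or $F^*$ is affine near $\rho$. Parts 4) and 3) of Theorem~\ref{thm:general} give $\gamma=1/2$ and $\gamma=0$, respectively.

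\end{document}
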